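# Return to isotropy in the direct energy cascade of turbulent Bose–Einstein condensates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the direct energy cascade of the 3D Gross–Pitaevskii model in the full four-wave kinetic equation, without assuming isotropy. For steady spectra that are locally close to a multiple of $|k|^{-3}$ at large $|k|$ we prove three facts: (1) they exist for a class of anisotropic forcings with large-scale damping; (2) they approach, in every direction, the log-corrected Kolmogorov–Zakharov spectrum, whose constant we find in closed form; (3) their anisotropy decays as a power of $|k|$, with exponent either at least $1/2$ or exactly $s_*\approx0.372$, the root of an explicit equation. The slow exponent comes from the dipole harmonic, and it is attained for generic weakly anisotropic forcing in this class.

---

A Bose–Einstein condensate shaken along one axis develops a turbulent cascade that is nearly isotropic at small scales [1,2]. Every universal law of turbulence presupposes such a loss of memory. In a Bose gas it can be studied through the Gross–Pitaevskii equation (GPE), $i\partial_t\psi+\nabla^2\psi-|\psi|^2\psi=0$. For weak random waves the GPE leads to a kinetic equation for the wave-action spectrum $n(k)$, $k\in\mathbb R^3$ [3,4]. With forcing $f$ and damping $\gamma$, its steady states solve
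$$\mathcal C[n]+f-\gamma n=0,\tag{1}$$
$$\mathcal C[n](k_1)=4\pi\!\int n_1n_2n_3n_4\Big(\frac1{n_1}+\frac1{n_2}-\frac1{n_3}-\frac1{n_4}\Big)\delta(k_1+k_2-k_3-k_4)\,\delta(\omega_1+\omega_2-\omega_3-\omega_4)\,dk_{234},$$
where $\omega=|k|^2$. The formal Kolmogorov–Zakharov (KZ) spectrum of the energy cascade is $|k|^{-3}$. It is marginally nonlocal, and a logarithmic correction was proposed in [3].

Proment, Nazarenko and Onorato [5] simulated the forced GPE. They found that the direct cascade depends strongly on how the largest scales are damped, and observed a slope consistent with KZ under friction. Zhu et al. [6] later derived formally, and tested numerically, the law $C_dP^{1/3}|k|^{-3}\ln^{-1/3}|k|$ for energy flux $P$. The three-wave cascade on a condensate is treated in [7]. The stability results [8–10] concern the inverse-cascade spectrum $|k|^{-7/3}$. The theory in all these works is isotropic. Sano, Navon and Tsubota [11] observed isotropization numerically and left stability to anisotropic disturbances as an open question, already at the linear level.

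Here we answer the stationary form of that question for the nonlinear equation (1), with the sharp rate. Let a bar denote the mean over the sphere of radius $|k|$, and put
$$M(K)=\int_{|k|<K}n\,dk,\qquad \sigma(n)=\sup\{\sigma:\ n/\bar n-1=O(|k|^{-\sigma})\}.$$
Let $s_*\approx0.372$ be the zero in $(0,1/2)$ of
$$w_1(s)=2+\frac1s+\frac1{s+2}-\sqrt\pi\,\frac{\Gamma(\frac{s+3}2)}{\Gamma(\frac{s+2}2)}\Big(\cot\frac{\pi s}2+\frac{s+3}{s+2}\Big).\tag{2}$$

**Theorem 1.** *There is $\epsilon_0>0$ with the following property. Let $n\in C^7(\mathbb R^3)$ be positive, let $\mathcal C[n]=0$ outside some ball, and suppose that*
$$\limsup_{|k|\to\infty}|k|^{|\alpha|}\,\big|\partial^\alpha\ln(|k|^3n)\big|\le\epsilon_0,\qquad 1\le|\alpha|\le7 .\tag{3}$$
*Then the energy flux $P=-\int|k|^2\mathcal C[n]\,dk$ is positive, and:*

*(a) Either $\sigma(n)=s_*$ or $\sigma(n)\ge1/2$. The second case holds if $n$ has no dipole component, for instance if $n$ is even.*

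*(b) With $c_0=16\pi^3(\pi-4\ln2)$, as $|k|\to\infty$,*
$$c_0\,M(|k|)\,\big(|k|^3n\big)^2\to P,\qquad n\sim \frac{P^{1/3}}{(6\pi c_0)^{1/3}}\,|k|^{-3}(\ln|k|)^{-1/3}.\tag{4}$$

The large scales in Theorem 1 are unrestricted in size and anisotropy.

To state the existence result, fix a smooth nondecreasing function $\langle k\rangle$ of $|k|$, equal to $1$ near the origin and to $|k|$ for $|k|\ge2$, and set $x=\ln\langle k\rangle$. Let $\theta$ be smooth and nondecreasing, with $\theta=0$ on $(-\infty,0]$ and $\theta=1$ on $[1,\infty)$. For a forcing scale $k_f=e^L$ put
$$\eta=\theta(x-L+1),\qquad \Upsilon=e^{(L-x)/2}(1-\eta),$$
$$f=\Upsilon\langle k\rangle^{-5}\,[1+\delta\,G(k/k_f)],\qquad \gamma=\Upsilon\langle k\rangle^{-2}(1+6\pi x)^{1/3}.\tag{5}$$
Both vanish for $|k|\ge k_f$.

**Theorem 2.** *Let $G\in C_c^\infty(\mathbb R^3\setminus\{0\})$. For all small $\delta>0$ and all $L\ge\delta^{-6}$, equation (1) with (5) has a solution satisfying the hypotheses of Theorem 1. There is a nonzero linear map $G\mapsto D(G)\in\mathbb R^3$ such that, if $D(G)\neq0$ and $\delta$ is small enough, this solution has $\sigma(n)=s_*$.*

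The proofs treat the waves below a given scale as a condensate of mass $M$. The resulting three-wave operator is known for a true condensate [3,7,13,14]. We compute its Mellin functions, in the sense of Balk and Zakharov [12], for all harmonics. The reduction loses derivatives, and a coercivity estimate for the four-wave operator recovers them. Decimal numbers below are values of closed formulas.

We use the measure $d\nu=\langle k\rangle^{-3}dk$ and write $\mathcal F=\langle k\rangle^5\mathcal C$. Let $Z$ range over the three rotation fields, $k\cdot\nabla$, and three translation fields cut off to the unit ball. These define Sobolev products $\langle\cdot,\cdot\rangle_m$ and norms $\|\cdot\|_m$. On the shell $S_j=\{|x-j|<1\}$ the norm is $\|\cdot\|_{m,j}$. Negative orders are defined by duality. We set
$$u_j^*=\sum_i e^{-0.8|i-j|}\|u\|_{m,i},$$
with $m=6$ in Theorem 1 and $m=9$ in the existence proof. Recall that $H^3\subset C^1$.

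A resonant quartet is a rectangle. Call its vertex of least modulus $q$, and write the others as $p=q+\xi$, $k'=q+y$, $k=q+\xi+y$, with $\xi\perp y$. Let $d\mu=\delta(2\xi\cdot y)\,dq\,d\xi\,dy$. Symmetrization gives
$$\int\mathcal C[n]\phi\,dk=8\pi\int_{|q|\le|p|\le|k'|}(n_qB+n_pn_{k'}n_k)\,\Delta\phi\,d\mu,\tag{6}$$
$$B=n_p(n_{k'}-n_k)-n_kn_{k'},\qquad \Delta\phi=\phi_k+\phi_q-\phi_p-\phi_{k'} .$$
We divide the domain into blocks $|q|\sim Q$, $|p|\sim R$, $|k'|\sim|k|\sim K$. They have the following property.

**(M)** *On a block, the marginal of $d\mu/(Q^3R^2K^2)$ in each vertex is at most a constant times the normalized volume measure of that vertex's shell.*

Indeed, for fixed $q,k$ the point $p$ runs over the sphere with diameter $[q,k]$. The mass is at most $C\min(R,|k-q|)^2/|k-q|\le CR^2/K$. For fixed $q,k'$ or fixed $q,p$, the other neighbour of $q$ runs over a plane, with mass at most $CR^2/|k'-q|$ or $CK^2/|p-q|$. One more integration gives (M).

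The same computation applies when the innermost shell is a ball. It also applies to the points $k'+t\xi$, $0\le t\le1$, when $R\le K/100$. In particular (6) converges absolutely for all spectra below.

Putting $q=0$ defines the three-wave form
$$\mathcal Q[n;\phi]=8\pi\int_{|\xi|\le|y|}(B\,\Delta\phi)|_{q=0}\;\delta(2\xi\cdot y)\,d\xi\,dy .$$

**Lemma 1.** *Let $\Lambda=e^j$. Let $\phi\in C_c^1$ satisfy $|\nabla\phi|\le\Lambda$ and be a constant multiple of $|k|^2$ for $|k|\le\Lambda/100$. Then*
$$\int\mathcal C[n]\phi\,dk=M(\Lambda)\,\mathcal Q[n;\phi]+\mathcal R(n,n,n),\tag{7}$$
*where $\mathcal R$ is trilinear and*
$$|\mathcal R(n^1,n^2,n^3)|\le C\sum_{d\ge0}e^{-0.9d}[n^1]_d[n^2]_d[n^3]_d,\qquad [n]_d=\sup_{|\ln|k|-j|\le d}|k|^3(|n|+|k||\nabla n|).$$
*The bilinear form of $\mathcal Q$ obeys the same bound with two factors.*

*Proof.* We have $|\Delta\phi|\le CR\Lambda$, and $\Delta\phi=0$ unless $K\gtrsim\Lambda$. Omitting the norms $[\,\cdot\,]_d$, we have $|B|\le CR^{-3}K^{-3}(R/K)$. So $n_qB$ contributes $O(R\Lambda/K^2)$ on a block, and $n_pn_{k'}n_k$ contributes $O(Q^3\Lambda/K^4)$.

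By the symmetry $p\leftrightarrow k'$ we may use the ordering $|\xi|\le|y|$. Where $|\xi|<10|q|$ we have $R\sim Q$, and the whole contribution is $O(Q\Lambda/K^2)$. Where $|\xi|\ge10|q|$, the vertex $q$ is automatically the smallest. There we set $q=0$ in $B\Delta\phi$ at fixed $\xi,y$. This changes $\Delta\phi$ by $O(Q\Lambda)$ and $B$ by $O(R^{-3}K^{-3}Q/K)$, which again costs $O(Q\Lambda/K^2)$.

What remains is $\mathcal Q$ with $M(|\xi|/10)$ inserted in its integrand. Replacing this factor by $M(\Lambda)$ costs $R\Lambda/K^2$ times the mass between the two radii.

In every error term the weight is $O(e^{-d})$, where $e^d$ is the ratio of the largest to the smallest scale involved, $\Lambda$ included. The number of terms with given $d$ is polynomial in $d$. The bound on $\mathcal Q$ follows from the same count. ∎

The form $\mathcal Q$ is the weak form of
$$\mathcal C_3[n]=4\pi\!\int[n_pn_{k-p}-n_k(n_p+n_{k-p})]\,\delta(2p\cdot(k-p))\,dp+8\pi\!\int[n_{k+p}(n_k+n_p)-n_kn_p]\,\delta(2p\cdot k)\,dp .\tag{8}$$
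Define $\mathcal Lu$ as the derivative of $|k|^5\mathcal C_3$ at $|k|^{-3}$ in the direction $|k|^{-3}u$. It acts on the whole cylinder $(\ln|k|,\hat k)\in\mathbb R\times S^2$, and Lemma 1 gives $\|\mathcal Lu\|_{-3,j}\le Cu_j^*$.

At $|k|=1$ both measures in (8) equal $\pi r\,dr$ times the azimuthal mean, where $r$ is the modulus of the perturbed wave vector. The cosine of its angle with $k$ is $r$ on the sphere, $0$ for $p$ in the plane, and $1/r$ for $k+p$. Hence, for a spherical harmonic $Y_\ell$,
$$\mathcal L(|k|^{-s}Y_\ell)=8\pi^2w_\ell(s)\,|k|^{-s}Y_\ell,\qquad w_\ell(s)=2+\mathrm{f.p.}\!\int_0^\infty J_\ell(r)\,r^{-s}dr,\tag{9}$$
$$r^2J_\ell=A(r)P_\ell(\rho)-\big[1-(1+r^2)^{-3/2}\big]P_\ell(0).$$
Here $P_\ell$ is the Legendre polynomial, $\rho=\min(r,1/r)$, and $A=|1-r^2|^{-3/2}+\operatorname{sgn}(r-1)$.

To see the finite part, omit the triads whose shortest side is less than $\varepsilon$ times the longest. The terms containing $u(k)$ give $2-2/\varepsilon+o(1)$, and the singularity at $r=1$ supplies $+2/\varepsilon$.

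**Lemma 2.** *(a) $J_0>0$, $w_0(0)=0$ and $w_0'(0)=\pi-4\ln2$.*

*(b) The function $w_1$ is given by (2). Its only zero in $|\operatorname{Re}s|\le1/2$ is $s_*$, and $1/w_1$ is bounded in this strip away from $s_*$. For $-1/2\le\operatorname{Re}s<s_*$ one has $\operatorname{Re}w_1(s)\le w_1(\operatorname{Re}s)<0$.*

*(c) There are $c>0$ and $\sigma_0\in(0,1/2)$ such that $\operatorname{Re}w_\ell(s)\le-c$ for all $\ell\ge2$ and $-\sigma_0\le\operatorname{Re}s\le1/2$.*

*Proof.* With $b=\sqrt{1-\rho^2}$, formula (9) becomes
$$w_\ell(s)=2+\mathrm{f.p.}\!\int_0^1P_\ell(\rho)\,m_s(\rho)\frac{d\rho}{b^3}-P_\ell(0)\beta(s),$$
$$m_s=\Big(1+\frac{b^2}{1+b}\Big)\rho^{-s}+(\rho^3+b^3)\rho^s,\qquad \beta(s)=\int_0^\infty\frac{1-(1+r^2)^{-3/2}}{r^{2+s}}dr=-\frac{\Gamma(-\frac{1+s}2)\Gamma(2+\frac s2)}{\sqrt\pi}.$$
Put $\Theta(z)=\mathrm{f.p.}\int_0^1\rho^zb^{-3}d\rho=-\sqrt\pi\,\Gamma(\frac{z+1}2)/\Gamma(\frac z2)$. The monomial $\rho^i$ in place of $P_\ell$ contributes to the integral
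$$I_i(s)=\Theta(i-2-s)+\Theta(i+3+s)+\frac1{i+1+s}-\frac1{i-1-s}.$$

(a) Positivity of $J_0$ follows from the convexity of $t^{-3/2}$. We have $w_0=2+I_0-\beta$. At $s=0$ the functions $\Theta(-2-s)$, $\Theta(3+s)$, $2/(1+s)$, $-\beta$ have values $0,-2,2,-2$. Their derivatives are $\pi$, $1-2\ln2$, $-2$, $1-2\ln2$.

(b) We have $w_1=2+I_1$, which is (2) by the reflection formula. Since $J_1>0$, the function $w_1$ is strictly convex on $(-2,2)$ and $\operatorname{Re}w_1(s)\le w_1(\operatorname{Re}s)$. Moreover
$$w_1(-1)=0,\qquad w_1(0)=\tfrac32+\ln2-\tfrac{3\pi}4<0,\qquad w_1(\tfrac13)\approx-0.023,\qquad w_1(\tfrac25)\approx0.017 .$$
So the real zeros are $-1$ and one point $s_*\in(1/3,2/5)$. Expanding $b^{-3}$ in powers of $\rho^2$ gives
$$\frac{w_1(s)}{s-s_*}=\sum_i\frac{d_i}{s_i-s},\qquad d_i>0,\quad s_i\in\mathbb R,\quad|s_i|\ge2,$$
a structure familiar from meromorphic Lévy processes [15]. All terms have imaginary parts of one sign. Thus $|w_1(s)|\ge d_1|s-s_*||\operatorname{Im}s|/|s_1-s|^2$, which completes (b).

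(c) For $\ell=2$ the kernel is nonnegative. This is clear if $\rho^2\ge1/3$. For $t=r^2<1/3$ the Taylor series give
$$2tJ_2\ge(\tfrac32t-\tfrac{15}8t^2)-(\tfrac32t-\tfrac{21}8t^2)\ge0 .$$
For $t>3$ we have $2tJ_2\ge3/t-2(t-1)^{-3/2}>0$. So $\operatorname{Re}w_2(s)\le w_2(\operatorname{Re}s)$, and this convex function has $w_2(0)=-2$ and $w_2(1/2)\approx-1.94$.

For $\ell\ge3$ we use
$$|P_\ell(\rho)|\le P^+(\rho):=\max\big(P_3(\rho),\,5^{-1/2}\big),\qquad0\le\rho\le1 .$$
To the left of the largest zero of $P_\ell$ this follows from two theorems in [16]. The relative maxima of $|P_\ell|$ in $[0,1)$ decrease away from $\rho=1$, and the first of them decreases with $\ell$. For $\ell=3$ it equals $5^{-1/2}$. To the right of that zero, $(1-\rho^2)P_{i-1}'=i(\rho P_{i-1}-P_i)$ gives $0\le P_\ell\le P_3$.

Consequently, with $\sigma=\operatorname{Re}s$,
$$\operatorname{Re}w_\ell(s)\le2+I_0(\sigma)+\tfrac38\beta(\sigma)-\int_0^1(1-P^+)\,m_\sigma\frac{d\rho}{b^3}.\tag{10}$$
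The right side equals $2+\mathrm{f.p.}\int P^+m_\sigma b^{-3}d\rho+\frac38\beta$, so it is convex in $\sigma\in(-1,1)$. Using $1/(1+b)\ge(3-b)/4$ and $\rho^3\ge1-\frac32b^2$, we find for $\sigma\ge0$
$$m_\sigma\ge m_0\ge2-\tfrac34b^2(1-b)\ge\tfrac{17}9 .$$
The two branches of $P^+$ meet at $\rho=\cos\vartheta_0=2/\sqrt5$, so
$$\int_0^1(1-P^+)\frac{d\rho}{b^3}=\tfrac52\sin\vartheta_0+\tan\tfrac{\vartheta_0}2+(1-5^{-1/2})\cot\vartheta_0=\tfrac{11\sqrt5}{10}.$$
The integral in (10) therefore exceeds $4.64$. The other terms sum to $11/4$ at $\sigma=0$. At $\sigma=1/2$ they sum to less than $4.5$, because $I_0(1/2)=4/3$ and $\beta(1/2)\approx3.090$. Convexity and continuity finish the proof. ∎

By (a), $\mathcal C_3[|k|^{-3}]=0$, and on radial functions
$$\mathcal LH(x)=\int[H(x+t)-H(x)]\,J(t)\,dt,\qquad J=8\pi^2e^tJ_0(e^t)>0,\qquad4\pi\!\int tJ\,dt=-2c_0 .\tag{11}$$
The kernel $J$ is $O(|t|^{-3/2})$ at zero and decays exponentially. Taking for $H$ a step that recedes to $-\infty$ gives
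$$\mathcal Q[\,|k|^{-3};\phi_j]=-c_0,\qquad\phi_j=|k|^2(1-\theta(x-j)).\tag{12}$$
So $c_0$ is the flux of the isotropic three-wave spectrum studied in [7].

We now compare a spectrum $n=n^0(1+u)>0$ with a radial one, $n^0=a\langle k\rangle^{-3}$. Let $a_j$ be the value of $a$ at $|k|=e^j$, and $M_j$ the mass of $n^0$ below that radius. For a small $\epsilon$ we assume the following.

**(H)** *For $x\ge x_0$: $|Z\ln a|+|u|+|Zu|\le\epsilon$, $\|u\|_{m,j}\le1$, and $|Z^\alpha\ln a|\le1$ for $1\le|\alpha|\le m+1$. For $x\le x_0$: $\ln a$ is bounded in $C^{m+1}$, $u$ is bounded in $H^m$, and $1+u$ is bounded below. Finally $M_j\to\infty$ and $a_j/M_j\to0$.*

The meaning of "large $j$" depends on these data, but the constants $C$ do not. Constants from the region $x\le x_0$ are absorbed for large $j$, either by $M_j\to\infty$ or by the margin between the rates $0.9$ and $0.8$.

If $\bar u=0$, the two spectra have equal masses. Apply Lemma 1 to both and freeze $a$ at $a_j$ in $\mathcal Q$. For large $j$ this gives
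$$\Big\|\frac{\mathcal F[n]-\mathcal F[n^0]}{M_ja_j^2}-\mathcal Lu\Big\|_{-3,j}\le C\epsilon\,u_j^* .\tag{13}$$

The next lemma recovers the lost derivatives. Let $\zeta_j$ be smooth radial cutoffs to $S_j$ with $\sum\zeta_j^2=1$. Put $u_j^\circ=0$ if $\bar u\equiv0$, and $u_j^\circ=M_j^{-1}\sum_{i\le j}\|au\|_{m,i}$ otherwise.

**Lemma 3.** *Assume (H), and let $v=Z^\alpha u$ with $|\alpha|\le m$. For every $A>0$ and all large $j$,*
$$\frac1{M_ja_j^2}\int\zeta_j^2\,v\,Z^\alpha(\mathcal F[n]-\mathcal F[n^0])\,d\nu\le-A\|\zeta_jv\|_0^2+C(u_j^*+u_j^\circ)^2+C_A\|u\|_{m-1,j}^2 .\tag{14}$$
*For each of the remaining $j$ the left side is at most $C_j(u_j^*)^2$, with $C_j$ depending on the data in (H).*

*Proof.* Use (6) with $\phi=|k|^2\zeta_j^2v$ and $\Lambda=e^j$. As a cubic function of $|k|^3n$, the operator $|k|^5\mathcal C$ commutes with rotations and dilations. So $Z^\alpha$ is distributed over the three factors by the Leibniz rule. Split each factor into a *radial* part, coming from $n^0$, and a *perturbed* part, coming from $n^0u$. Every term has at least one perturbed factor.

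At most one factor carries more than $m-3$ derivatives. We estimate it and $\phi$ in $L^2$, using (M), and the other two in $C^1$. Without cancellations, the monomials $n_qn_pn_k$ and $n_qn_pn_{k'}$ give a block the weight
$$\frac{a(Q)a(R)a(K)}{M_ja_j^2}\cdot\frac{\Lambda^2}{RK}.$$
The other two monomials have an extra factor $(R/K)^3$ or $(Q/K)^3$. This proves the last assertion. Near the origin one also uses that $\mathcal C$ commutes with translations.

Let $j$ be large. We have $\sum_{Q\lesssim\Lambda}a(Q)\le CM_j$, and $a$ varies by at most $e^{\epsilon d}$ across $d$ shells. Put $e^d=K/\min(R,\Lambda)$. A term is then $O((u_j^*)^2)$ if one of $p,k',k$ carries a perturbed factor and the power-law part of its weight is $O(e^{-d})$. The terms with $\phi_q$ obey the same bound, since there $Q\sim\Lambda$. Two groups remain.

*(i) Only the factor at $q$ is perturbed.* Since $|k|^2-|k'|^2=|p|^2-|q|^2$, a radial factor has relative difference $O(R^2/K^2)$ between $k$ and $k'$. So $B$ gains this factor, and the sum is at most $C(u_j^\circ+u_j^*)u_j^*$.

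Suppose $\bar u=0$. Fix $q$, the vertex $z$ that carries $\phi$, and the moduli of the other two vertices. Integrating over the directions of those two gives a constant times $1/|z\pm q|$, provided the triangle inequalities hold. They always do, because $|k|+|q|\le|p|+|k'|$ and $|k|-|q|\ge|k'|-|p|$. The factor at $q$ has zero spherical mean, so for $Q\ll\Lambda$ we may subtract $1/|z|$. This gains $Q/\Lambda$, and the sum is $O((u_j^*)^2)$.

*(ii) Terms of the form $n_qn_p(n_{k'}-n_k)(\phi_k-\phi_{k'})$ with $K\sim\Lambda$.* Their weight is $K/R$. If the last factor is radial, then $p$ is perturbed and the gain $R^2/K^2$ suffices. Otherwise set
$$V=\zeta_jv\,(\Lambda|k|^2n^0/a_j)^{1/2},\qquad\mathcal E=\frac1{M_ja_j\Lambda}\int_{|q|\le|p|\le|k'|} n_qn_p\,(V_k-V_{k'})^2\,d\mu .$$

One term has undifferentiated $n_qn_p$ and last factor $n^0v$. Apply to it the identity
$$(g-g')(\chi^2g-\chi'^2g')=(\chi g-\chi'g')^2-gg'(\chi-\chi')^2,$$
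with $g=n^0v$, $\chi=\zeta_j|k|/\sqrt{n^0}$, and primes denoting values at $k'$. This term is at most $-8\pi\mathcal E+C(u_j^*)^2$.

In all other terms the last factor involves fewer than $m$ derivatives of $u$. By (M) on the segment from $k'$ to $k$, its difference gains $R/K$. Since $\sum a(Q)a(R)(R/K)\le CM_ja_j$, the Cauchy–Schwarz inequality bounds these terms by $Cu_j^*(\mathcal E^{1/2}+u_j^*)$.

The left side of (14) is thus at most $-\mathcal E+C(u_j^*+u_j^\circ)^2$. It remains to bound $\mathcal E$ from below. For small $\tau$ keep only $|q|\le\tau^2\Lambda$ and $\tau\le|\xi|/|y|\le2\tau$. For large $j$ these $q$ carry mass at least $M_j/2$. Jensen's inequality gives
$$\mathcal E\ge c\,\tau^{\epsilon-1}\inf_q\|(1-T_\tau)V(q+\cdot)\|_0^2,$$
where $T_\tau V(y)$ is the mean of $V(y+\xi)$ over the retained $\xi\perp y$.

On $|y|^{-it}Y_\ell$ the operator $T_\tau$ multiplies by the mean of $P_\ell(1/r)r^{-it}$ against a probability density on $r>1$. This tends to zero as $\ell+|t|\to\infty$, by dominated convergence and the Riemann–Lebesgue lemma. Hence
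$$\|V\|_0\le2\|(1-T_\tau)V\|_0+C_\tau\|V\|_{-1}.$$
Translation by $q$ changes the norms of $V$ by bounded factors, and $\|V\|_{-1}\le C\|u\|_{m-1,j}$. Taking $\tau$ small gives (14). ∎

*Proof of Theorem 1.* Take $n^0=\bar n$, so that $\bar u=0$. By (3), the pointwise parts of (H) hold with $\epsilon=C\epsilon_0$, and $a_j\le C\epsilon M_j$ for large $j$. From (7) and (12),
$$P=-\int\mathcal C[n]\phi_j\,dk=c_0M_ja_j^2\,(1+O(\epsilon)).$$
So $P>0$. Since $dM/dx=4\pi a$, we get $M_j\asymp j^{2/3}$ and $a_j/M_j\asymp1/j$. Thus (H) holds.

We next derive a weighted estimate. Fix a large $j_1$ and a weight $\varpi(x)$ with $|\partial_x\ln\varpi|\le1/2$ and $\varpi(j_1)=1$. Suppose that
$$S^2=\sum_{j\ge j_1}\varpi(j)^2\|u\|_{m,j}^2$$
is finite, and put $U=\theta(x-j_1)u$. Denote by $\|\cdot\|_{-3,\varpi}$ the corresponding weighted norm of order $-3$ on the whole cylinder.

For $j\ge j_1$ the left side of (14) vanishes, because $\mathcal F[n]=0$, $\mathcal F[n^0]$ is radial, and $v$ has zero mean. Sum (14) with $A$ large and interpolate the norm of order $m-1$. The result is
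$$S\le C\|U\|_{-3,\varpi}+Cu_{j_1}^* .\tag{15}$$
The nonradial part of (13), together with the bound on $\mathcal L$, gives
$$\|\mathcal LU\|_{-3,\varpi}\le C\epsilon S+Cu_{j_1}^* .\tag{16}$$

Suppose that $1/w_\ell$ is bounded in a strip $\sigma_1\le\operatorname{Re}s\le\sigma_2$ within $|\operatorname{Re}s|\le1/2$, uniformly over the harmonics present in $u$. Take $\varpi$ proportional to $\min(e^{\sigma_1(x-N)},e^{\sigma_2(x-N)})$. Split $\mathcal LU$ smoothly at $x=N$. Invert the left piece on the line $\operatorname{Re}s=\sigma_2$ and the right piece on $\operatorname{Re}s=\sigma_1$. For the left piece the two inverses agree, by Cauchy's theorem. Plancherel's theorem then gives $\|U\|_{-3,\varpi}\le C\|\mathcal LU\|_{-3,\varpi}$, uniformly in $N$.

If $\epsilon$ is small relative to the bound on $1/w_\ell$, we may combine this with (15) and (16) and let $N\to\infty$:
$$\sum_je^{2\sigma_1j}\|u\|_{m,j}^2<\infty\quad\Longrightarrow\quad\sum_{j\ge j_1}e^{2\sigma_2(j-j_1)}\|u\|_{m,j}^2\le C(u_{j_1}^*)^2 .\tag{17}$$
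By Lemma 2 we may take $\sigma_1=-\sigma_0$ and $\sigma_2=1/4$, if $\epsilon_0$ is small. Hence $u\to0$ in $C^1$.

We now identify the radial part. Choose $\Lambda\to\infty$ along which $a\sqrt M$ tends to its upper limit $a_+$. A subsequence of $\Lambda^3M(\Lambda)^{1/2}n(\Lambda k)$ converges locally in $C^2$ to a radial function $F$. Since $M$ is slowly varying, $F\le F_+:=a_+|k|^{-3}$, with equality at $|k|=1$. By Lemma 1, $\mathcal C_3[F]=0$ and $F$ has flux $P$. By (3), $F$ is convex as a function of $\omega$.

Put $\Phi=(F+F_+)/2$. Formula (8) at $\omega=1$ gives
$$0=\mathcal C_3[F_+]-\mathcal C_3[F]=4\pi^2\!\int_0^\infty\big[\Phi(|1-\omega|)+\Phi(1+\omega)-2\Phi(1)\mathbf 1_{\omega<1}\big](F_+-F)\,d\omega .$$
The bracket is positive, so $F=F_+$ and $c_0a_+^2=P$. The same argument applies to the lower limit. Thus $c_0Ma^2\to P$. Integrating $dM/dx=4\pi a$ gives $M^{3/2}\sim6\pi(P/c_0)^{1/2}x$, and (4) follows.

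Interpolation with (3) now gives $Z\ln a\to0$. So (H) holds for every $\epsilon>0$, and (17) applies to every closed zero-free strip in $-\sigma_0\le\operatorname{Re}s\le1/2$. Taking $\sigma_2$ close to $s_*$ gives $\sigma(n)\ge s_*$.

If $\sigma(n)>s_*$, apply (15) with weights whose slope changes to $-\sigma_0$ at $x=N$. It shows that the hypothesis of (17) holds for some $\sigma_1>s_*$. Then $\sigma_2=1/2$ gives $\sigma(n)\ge1/2$. If the harmonic $\ell=1$ is absent, the whole strip is available at once. ∎

We turn to existence. The radial mode is neutral, since $w_0(0)=0$, so we add a control on the energy flux and use a Galerkin argument in the manner of Kato [17].

*Proof of Theorem 2.* Let $m=9$, $W^2=1+e^{(L-x)/2}$, and $g=\delta G(k/k_f)$. Note that $W^2\asymp\Upsilon+\eta$. Constants may depend on $G$, but not on $\delta$ or $L$. The unknowns are a number $\lambda$ and a function $h$, with $r=|\lambda|+\|Wh\|_m$ small. Set
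$$1+H=(1+\lambda\eta)(1+h),\qquad n=N^{-1/2}\langle k\rangle^{-3}(1+H),$$
$$N(x)=\Big[1+6\pi x+6\pi\!\int\theta(x-x')\,\theta(x'-L)\,\bar H(x')\,dx'\Big]^{2/3}.$$
The last integral vanishes for $x\le L$. So (1) is the equation
$$E:=\mathcal F[n]+\Upsilon(g-H)=0 .$$

The function $N$ reproduces the mass: $M=N+O(1)$. Indeed, with $H_L=\theta(x-L)\bar H$,
$$\partial_x(M-N)=4\pi N^{-1/2}\big[(\bar H-H_L)+(H_L-\theta'*H_L)\big]\qquad(x\ge1).$$
The first term in the bracket is integrable. The second is the derivative of a bounded function, and $N$ is monotone. Also $\partial_x^i\ln N=O(1/x)$ for $i\ge1$. Lemma 1 therefore gives, for test functions at scale $e^j$,
$$\int\mathcal C[n]\phi\,dk=\mathcal Q[\,|k|^{-3}(1+H);\phi]+O(j^{-2/3}).\tag{18}$$
The error is small in the norm we need, since $\sum j^{-4/3}W(j)^{-2}\le CL^{-1/3}\le C\delta^2$.

For $X\ge L-1$ define the flux defect
$$\Pi(X)=-c_0(1+\lambda)^2-\int\mathcal C[n]\phi_X\,dk+\int\Upsilon(g-H)\,\theta(x-X)\,d\nu .$$
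It satisfies $\Pi'(X)=-\int E\,\theta'(x-X)\,d\nu$. For a small constant $\kappa>0$ we first solve
$$\tilde E:=E-\kappa\eta\,\Pi(x)=0,\qquad\Pi(L-1)=0 .\tag{19}$$

*Estimate of order zero.* Let $h\in C_c^\infty$ and $H_1=\lambda\eta+h$. Expand the quadratic form in (18) about $H=0$ for $j\le L$, and about $H=\lambda$ for $j>L$. By (11) and (12),
$$\lambda\Pi(L-1)+\langle E,h\rangle_0=\int(\mathcal LH_1-\Upsilon H_1)H_1\,d\nu+O(\delta r+r^3),$$
$$\Pi(X)=\int(\mathcal LH_1-\Upsilon H_1)\,\theta(x-X)\,d\nu+e(X),\qquad\|e\|_{L^2}\le C(\delta+r^2).$$
In the terms with $\mathcal L$ we have cut $h$ off near the origin. There its norm is $O(e^{-L/4}r)$, so the cost is included in the errors.

By Lemma 2, the nonradial part contributes at most $-c\|h-\bar h\|_0^2$ to $\int H_1\mathcal LH_1\,d\nu$. By (11), the radial part contributes exactly
$$-c_0\lambda^2-2\pi\mathcal D,\qquad\mathcal D=\iint[\bar H_1(x+t)-\bar H_1(x)]^2J(t)\,dt\,dx .$$

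Next, $\int_X^\infty[\bar H_1(x+t)-\bar H_1(x)]dx=\int_0^t[\lambda-\bar H_1(X+t')]dt'$. Subadditivity gives $\|\bar H_1(\cdot+t)-\bar H_1\|_{L^2}\le C(1+|t|)\mathcal D^{1/2}$. Together these yield
$$\|\Pi-2c_0\bar h\|_{L^2(L-1,\infty)}\le C\big(\mathcal D^{1/2}+|\lambda|+\|\Upsilon^{1/2}H_1\|_0+\delta+r^2\big).$$
So the term $-\kappa\eta\Pi$ supplies $-2c_0\kappa\|\eta^{1/2}\bar h\|_0^2$. For $\kappa$ small and fixed, Young's inequality absorbs the cross terms:
$$\lambda\Pi(L-1)+\langle\tilde E,h\rangle_0\le-c(\lambda^2+\|Wh\|_0^2)+C(\delta r+r^3).\tag{20}$$

*Estimate of order $m$.* Apply Lemma 3 with $n^0=n/(1+h)$ and $u=h$. Hypothesis (H) holds uniformly. Here $u_j^\circ\le Cj^{-2/3}\sum_{i\le j}(1+i)^{-1/3}\|h\|_{m,i}$, so Hardy's inequality gives $\sum(u_j^\circ)^2\le C\|h\|_m^2$. The finitely many exceptional shells contribute $O(e^{-L/2}r^2)$. With $A$ large,
$$\langle\mathcal F[n]-\mathcal F[n^0],h\rangle_m\le-\|h\|_m^2+C\|h\|_{m-1}^2+C\delta r .$$

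The radial term obeys
$$\|\mathcal F[n^0]\|_{m,j}\le C\big((1+j)^{-1}+|\lambda|e^{-0.8|j-L|}\big).$$
For the norm of order $-3$ this is Lemma 1. The same weak bound holds for every $x$-derivative of $\mathcal F[n^0]$, which gives the stated norm. Indeed, each differentiated term contains a factor $(k\cdot\nabla+3)^in^0$ with $i\ge1$. Its relative size is $O(1/x+|\lambda|\mathbf 1_{|x-L|\le1})$. Being a divergence, it has mass $O(a_j)$ in the ball of radius $e^j$.

The Leibniz rule gives
$$\langle\Upsilon(g-H),h\rangle_m\le-\sum_{|\alpha|\le m}\|\Upsilon^{1/2}Z^\alpha h\|_0^2+C\|Wh\|_m\big(\|Wh\|_{m-1}+|\lambda|+\delta+r^2\big).$$
Finally, $\Pi$ and its derivatives involve only smooth test functions. So (18) gives $\|\eta\Pi\|_m\le C(\|h\|_3+|\lambda|+\delta)$. Adding these bounds and interpolating,
$$\langle\tilde E,h\rangle_m\le-c\|Wh\|_m^2+C(\lambda^2+\|Wh\|_0^2+\delta r+r^3).\tag{21}$$

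*Solution of (19).* Add a small fixed multiple $\kappa'$ of (21) to (20). The sum is at most $-cr^2+C(\delta r+r^3)$. It is negative on the sphere $r=C_1\delta$, for $C_1$ large and $\delta$ small.

Brouwer's theorem gives a Galerkin solution inside this sphere on every finite-dimensional subspace of $\mathbb R\times C_c^\infty$. Along an exhausting sequence, a subsequence converges weakly, and locally in $C^1$. By Lemma 1 and (M) we may pass to the limit. This gives $\Pi(L-1)=0$ and
$$\Big(1+\kappa'\sum_{|\alpha|\le m}(Z^\alpha)^*Z^\alpha\Big)\tilde E=0 .$$
By (18), $\tilde E\in H^{-3}$. Elliptic regularity, uniform over the shells, gives $\tilde E\in H^m$. Pairing the equation with $\tilde E$ then gives $\tilde E=0$.

*Removal of the flux term.* We now have $\Pi'(X)=-4\pi\kappa\int\theta'(x-X)\,\eta\Pi\,dx$. In $L^2(L-1,\infty)$ this gives $\|\Pi'\|\le4\pi\kappa\|\Pi\|$. Also $\|(1-\eta)\Pi\|\le\|\Pi'\|$, since $\Pi(L-1)=0$. Hence
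$$0=\int_{L-1}^\infty\Pi\,\Pi'\,dX=-4\pi\kappa\,(1+O(\kappa))\|\Pi\|^2 .$$
So $\Pi=0$ and $E=0$. Since $h\in H^9$, it tends to zero in $C^7$, and (3) holds.

*Sharpness.* Let $\delta\to0$ with $L\ge\delta^{-6}$, and use the variable $z=x-L$. The anisotropy $u=n/\bar n-1$ satisfies $\|Wu\|_6\le C\delta$, and (H) holds uniformly for any fixed $\epsilon$. By (13), every weak limit $U$ of $u/\delta$ has zero spherical mean and solves
$$\mathcal LU=\Upsilon(U-\tilde G),\qquad\tilde G=G-\bar G,\qquad WU\in H^6 .\tag{22}$$
Lemma 2 gives $c\|U\|_0^2+\|\Upsilon^{1/2}U\|_0^2\le\langle\Upsilon\tilde G,U\rangle_0$. So $U$ is unique and depends linearly on $G$. Define
$$D(G)=\int\Upsilon(U-\tilde G)\,e^{s_*z}\,\hat k\;dz\,d\Omega .$$
Since $s_*>1/4$, this map is continuous for the norm $\|\Upsilon^{1/2}G\|_0$.

The map $D$ is not zero. Take a nonzero smooth $\chi(z)\ge0$ supported in $(-3,-2)$, and let $U_0=\mathcal L^{-1}(\chi\hat k_3)$, inverted on $\operatorname{Re}s=0$. By Lemma 2(b), $WU_0\in H^6$. This function solves (22) with $G_0=U_0-\chi\hat k_3/\Upsilon$, and $D(G_0)\ne0$. Approximating $G_0$ gives $G\in C_c^\infty$ with $D(G)\ne0$.

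Suppose that $\sigma(n)\ge1/2$ along some sequence $\delta\to0$. Apply (17) with $\sigma_1=0.45$, $\sigma_2=1/2$ and $j_1=\lceil L\rceil+2$. Its right side is $O(\delta^2)$, so $e^{z/2}U\in L^2$. The transform $\hat U(s)=\int Ue^{sz}\hat k\,dz\,d\Omega$ is then analytic near $s_*$, and (22) gives
$$D(G)=8\pi^2w_1(s_*)\,\hat U(s_*)=0 .$$
Therefore, if $D(G)\neq0$, Theorem 1 forces $\sigma(n)=s_*$ for all small $\delta$. ∎

To summarize, the kinetic equation of the 3D GPE has anisotropic steady states with a direct energy cascade, and every steady state satisfying (3) becomes isotropic and universal at small scales. The large scales, whose influence was stressed in [5], are forgotten slowly in two ways.

The first is through their wave action, which enters the relation $P\simeq c_0M(|k|^3n)^2$ and is outgrown only logarithmically. The limiting constant in (4) is
$$C_d=[96\pi^4(\pi-4\ln2)]^{-1/3}\approx6.62\times10^{-2}.$$
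It exceeds the value $5.26\times10^{-2}$ of [6] by a factor close to $2^{1/3}$. That derivation treats the logarithms of the four wave numbers as equal, whereas in (7) the smallest wave number ranges over all lower shells. Because the approach is so slow, the two values are hard to separate over a finite inertial range.

The second is through the dipole. With the exponent $s_*$, the anisotropy falls by a factor of only about $2.4$ per decade of wave number. A change of reference frame cannot remove it, since a shift of $k$ alters $n/\bar n$ by $O(1/|k|)$. Spectra that are even in $k$ become isotropic strictly faster, which suggests comparing symmetric and asymmetric drives in experiments.

These results concern steady states of the kinetic equation under the closeness condition (3). They do not address convergence in time, or the strongly nonlinear critical-balance regime of [5].
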